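\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\begin{document}
\begin{titlepage}

\vspace*{1mm}
\begin{center}
{\LARGE{\bf Limits on a preferred reference frame \\
of unknown and variable velocity}}

\vspace*{14mm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{8mm}
\begin{center}
{\bf Abstract}
\end{center}
We derive limits on a preferred frame from published resonator data,
without specifying the frame. Let $P=(1/2-\beta+\delta)$ be the RMS
anisotropy parameter and $K=|P|v^2/c^2$. For a fixed frame we find,
at 95\% confidence, $K<2.4\cdot10^{-17}$ in every direction
($v\geq230$ km/s) and $|P|<2.4\cdot10^{-9}$ for any speed, zero
included. The CMB frame gives $P=(1.2\pm2.9)\cdot10^{-12}$, with half
the smallest uncertainty previously quoted. A drift that changes
arbitrarily from day to day has $K_{\rm rms}<6.9\cdot10^{-16}$. For a
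turbulent drift, a symmetry argument turns a cavity--clock comparison
into a limit of $2\cdot10^{-16}$ on the Allan deviation of the signal
between 10 s and 1000 s. This is seven times below the noise floor of
the Berlin crossed vacuum resonators, and below the level predicted
by Consoli and Pluchino. The indication $K\sim33\cdot10^{-16}$,
$|\gamma|\sim43^\circ$ reported in 2005 is shown to conflict with the
data from which it was obtained.
\vskip 35 pt
\noindent PACS: 03.30.+p, 06.30.Ft
\end{titlepage}

Rotating resonators now test the isotropy of the two-way speed of
light at the level $10^{-17}$--$10^{-18}$
\cite{eisele,herrmann,nagel}. In the Robertson-Mansouri-Sexl (RMS)
theory \cite{rms} the outcome is a value of $P=(1/2-\beta+\delta)$.
The most precise values known to us are consistent with zero, with
uncertainties $6\cdot10^{-12}$ \cite{eisele} and $8\cdot10^{-12}$
\cite{herrmann}, and both identify the preferred frame with the CMB.
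Consoli and Costanzo \cite{cc} proposed to drop this assumption. From
the Berlin data of Ref.~\cite{peters} they inferred a declination
$|\gamma|\sim43^\circ$ and $20\cdot10^{-10}\leq|P|\leq60\cdot10^{-10}$.
The later null results average over months and presuppose a stable
sidereal phase, so they leave room for a drift of changing direction.
Indeed, the claim has since been recast in terms of a turbulent drift
with zero mean signal \cite{cp}. In this Letter we re-examine the
original indication and then bound a fixed, a wandering and a
turbulent drift. All the measurements used are published ones.

Let $c\mathbf{w}$ be the velocity of the laboratory in the preferred
frame, with $w\ll1$. Up to a term independent of orientation, a
linear resonator along the unit vector $\mathbf{n}$ is shifted by
\BE
\label{basic}
\frac{\delta\nu}{\nu_0}=n_in_jT_{ij},\qquad T_{ij}=P\,w_iw_j .
\EE
In celestial equatorial coordinates we collect the traceless part of
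$T$ in the vector
\BE
\label{qdef}
\mathbf{q}=\Big(T_{ZZ}-\tfrac12(T_{XX}+T_{YY}),\ \sqrt3\,T_{XZ},\
\sqrt3\,T_{YZ},\ \sqrt3\,T_{XY},\ \tfrac{\sqrt3}{2}(T_{XX}-T_{YY})\Big),
\EE
with components $q_0,\dots,q_4$. If $\mathbf{w}$ has declination
$\gamma$, and $K=|P|w^2$, $p=(3\sin^2\gamma-1)/2$, then
\BE
\label{norm}
q_0^2=K^2p^2,\qquad q_1^2+q_2^2=\tfrac34K^2\sin^22\gamma,\qquad
q_3^2+q_4^2=\tfrac34K^2\cos^4\gamma .
\EE
These add up to $|\mathbf{q}|^2=K^2$ for every direction.

On a turntable at angle $\theta$ the signal is
$S\sin2\theta+C\cos2\theta$, where, with $\omega$ the sidereal
frequency,
\BE
C=C_0+\sum_{k=1,2}\left(C_{sk}\sin k\omega t+C_{ck}\cos k\omega t\right)
\EE
and similarly for $S$. At colatitude $\chi$ the coefficients of
Refs.~\cite{peters,cc} read
\begin{gather}
C_0=\frac{\sin^2\chi}{2}\,q_0,\qquad
(C_{c1},C_{s1})=\frac{\sin2\chi}{2\sqrt3}\,(q_1,q_2),\qquad
(C_{s2},C_{c2})=\frac{1+\cos^2\chi}{2\sqrt3}\,(q_3,q_4),
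\label{ccoef}\\
(S_{sk},S_{ck})=r_k\,(-C_{ck},C_{sk}),\qquad
r_1=\frac{1}{\cos\chi},\qquad r_2=\frac{2\cos\chi}{1+\cos^2\chi}.
\label{scoef}
\end{gather}

Ref.~\cite{cc} eliminates the right ascension by averaging, over 15
runs, the moduli $C_{kk}=(C_{sk}^2+C_{ck}^2)^{1/2}$ and the analogous
$S_{kk}$. It finds $K=(33\pm3)\cdot10^{-16}$. However, such moduli
have a well-known positive bias \cite{rice}: Gaussian noise of width
$\sigma$ alone gives them the mean $\sqrt{\pi/2}\,\sigma$. For the
typical $\sigma\simeq4.8\cdot10^{-16}$ of these data this is
$6.0\cdot10^{-16}$, close to three of the four reported averages
($6.7$, $7.6$ and $6.3$ in units of $10^{-16}$). Moreover, for
$\chi=37.5^\circ$ the ratios $C_{11}/C_{22}$, $C_{11}/S_{22}$,
$S_{11}/S_{22}$ and $S_{11}/C_{22}$ equal $|\tan\gamma|$ times
$1.19$, $1.22$, $1.53$ and $1.49$. Equal noise in all channels
therefore yields the four ``declinations'' $40^\circ$, $39^\circ$,
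$33^\circ$ and $34^\circ$.

The fourth average, $S_{11}=11.0\cdot10^{-16}$, is above the noise
expectation, so a sharper test is needed. The cross products
\BE
\label{cross}
X_k=C_{sk}S_{ck}-C_{ck}S_{sk}
\EE
provide one. By Eq.~(\ref{scoef}) a true signal gives
$X_k=r_kC_{kk}^2$, whatever its right ascension in each run.
Zero-mean errors that are uncorrelated between $C$ and $S$ add nothing
to the expectation of $X_k$, whatever their size. The values are
listed in Table 1. Their means, with errors taken from the scatter,
are
\BE
\langle X_1\rangle=(16\pm17)\cdot10^{-32},\qquad
\langle X_2\rangle=(-4\pm13)\cdot10^{-32}.
\EE
The solution $K=33\cdot10^{-16}$, $|\gamma|=43^\circ$ requires
$80\cdot10^{-32}$ and $50\cdot10^{-32}$. It fails by $3.7$ and $4.1$
standard errors, while both means agree with zero.

\begin{table}[t]
\caption{The products (\ref{cross}), in units of $10^{-32}$, computed
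from Tables 1 and 2 of Ref.~\cite{cc}.}
\begin{center}
\begin{tabular}{crrrrrrrr}
\hline\hline
run & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
$X_1$ & $-91$ & $64$ & $15$ & $87$ & $-20$ & $-33$ & $105$ & $133$\\
$X_2$ & $-5$ & $11$ & $32$ & $19$ & $-132$ & $-2$ & $38$ & $59$\\
\hline
run & 9 & 10 & 11 & 12 & 13 & 14 & 15 & \\
\hline
$X_1$ & $69$ & $27$ & $-22$ & $41$ & $-60$ & $-17$ & $-64$ & \\
$X_2$ & $-85$ & $-25$ & $14$ & $12$ & $40$ & $-49$ & $18$ & \\
\hline\hline
\end{tabular}
\end{center}
\end{table}

We now ask how large a signal can be, beginning with a \emph{fixed
frame}. Write $\mathbf{w}=\mathbf{V}+\mathbf{u}$, where
$\mathbf{V}=\mathbf{v}/c$ is the unknown velocity of the Sun and
$\mathbf{u}=u\,(\sin\phi,-\cos\eta\cos\phi,-\sin\eta\cos\phi)$ is the
orbital velocity. Here $u\simeq10^{-4}$, $\eta=23.4^\circ$ and $\phi$
is the annual phase. The Earth's spin velocity, a hundred times
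smaller than $u$, is neglected. Then, for instance,
\begin{align}
T_{XZ}/P&=V_XV_Z+u\,(V_Z\sin\phi-V_X\sin\eta\cos\phi)
-\tfrac12u^2\sin\eta\,\sin2\phi ,\label{txz}\\
T_{YZ}/P&=V_YV_Z-u\,(V_Z\cos\eta+V_Y\sin\eta)\cos\phi
+\tfrac14u^2\sin2\eta\,(1+\cos2\phi).\label{tyz}
\end{align}
For $V\gg u$ the annual mean measures $PV^2$. The annual harmonic
measures the vector $P\mathbf{V}$. The semiannual harmonic measures
$P$ itself and does not contain $\mathbf{V}$, so no choice of frame
can hide it. This last harmonic was introduced by Hohensee et al.\
\cite{hohensee} to measure the isotropic coefficient
$\tilde\kappa_{\rm tr}$ of the Standard-Model Extension (SME)
\cite{km}.

The year-long experiments \cite{herrmann,nagel} report their
amplitudes as SME coefficients, which we convert back. For the vacuum
resonators of Ref.~\cite{herrmann}, comparison of its Tables II and
III shows that the traceless part of $P\,V_iV_j$ is
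$\tilde\kappa_{e-}/2$. For the sapphire resonators of
Ref.~\cite{nagel} we use the established RMS prescription \cite{wolf},
which averages Eq.~(\ref{basic}) around the whispering-gallery ring.
A ring with axis $\mathbf{a}$ is shifted by $-a_ia_jT_{ij}/2$ plus an
isotropic term. Two crossed rings thus give, up to sign, the signal of
one linear resonator, and their first sidereal $S$-amplitudes are
$T_{XZ}\sin\chi$ and $T_{YZ}\sin\chi$.

The sensitivity table of Ref.~\cite{nagel} expands the first of these
amplitudes in $1$, $\sin\phi$, $\cos\phi$ and $\sin2\phi$. Up to signs
and the common factor $\sin\chi$, the coefficients are
\[
4F_1\tilde\kappa_{e-}^{XZ},\qquad 4F_2u\,\tilde\kappa_{o+}^{XY},\qquad
4F_2u\sin\eta\;\tilde\kappa_{o+}^{YZ},\qquad
2F_1u^2\sin\eta\;\tilde\kappa_{\rm tr},
\]
with $F_1=0.46$ and $F_2=0.5$. Matching them to Eq.~(\ref{txz}), and
likewise for Eq.~(\ref{tyz}), gives
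\BE
\label{dict}
\overline{T}^{\,\rm traceless}=1.84\,\tilde\kappa_{e-},\qquad
|PV_X|=2|\tilde\kappa_{o+}^{YZ}|\ \ \mbox{(and cyclic)},\qquad
|P|=1.84\,|\tilde\kappa_{\rm tr}| ,
\EE
where the bar denotes the annual mean. The first sign is positive
because $T$ and $\tilde\kappa_{e-}$ along the crystal axis both lower
the frequency. This conversion is conservative, since the vacuum
relation $\tilde\kappa_{e-}/2$ would make the sapphire data $3.7$
times more restrictive. The resulting $\mathbf{q}$ is shown in
Table 2. We treat the published errors as Gaussian and independent.

\begin{table}[t]
\caption{The coefficients $\tilde\kappa_{e-}$ and the corresponding
components of $\mathbf{q}$, in units of $10^{-18}$. The $ZZ$ entry of
Ref.~\cite{nagel} has negligible weight and is omitted.}
\begin{center}
\small
\begin{tabular}{lccccc}
\hline\hline
 & $\tilde\kappa_{e-}$ \cite{herrmann} & $\tilde\kappa_{e-}$ \cite{nagel}
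 & $q$ \cite{herrmann} & $q$ \cite{nagel} & weighted mean\\
\hline
$ZZ$ & $-0.4\pm17.3$ & & $-0.3\pm13.0$ & & $-0.3\pm13.0$\\
$XZ$ & $5.4\pm7.0$ & $-5.5\pm4.0$ & $4.7\pm6.1$ & $-17.5\pm12.7$ & $0.6\pm5.5$\\
$YZ$ & $-9.7\pm7.4$ & $-1.9\pm3.2$ & $-8.4\pm6.4$ & $-6.1\pm10.2$ & $-7.7\pm5.4$\\
$XY$ & $-3.1\pm7.3$ & $-0.7\pm1.6$ & $-2.7\pm6.3$ & $-2.2\pm5.1$ & $-2.4\pm4.0$\\
$XX-YY$ & $8.0\pm12.7$ & $-1.5\pm3.4$ & $3.5\pm5.5$ & $-2.4\pm5.4$ & $0.5\pm3.9$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The unknown direction costs no trial factor. Let a measured vector
$\mathbf{y}$ have expectation $A\mathbf{e}$, with $A\geq0$ and
$\mathbf{e}$ a unit vector. The projection $\mathbf{e}\cdot\mathbf{y}$
is Gaussian with mean $A$ and some width $\sigma_{\mathbf e}$. With
probability 95\% it exceeds $A-1.645\,\sigma_{\mathbf e}$. Hence, with
at least that probability and whatever the true $\mathbf{e}$,
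\BE
\label{limit}
A\leq\max_{|\mathbf{e}|=1}
\left(\mathbf{e}\cdot\mathbf{y}+1.645\,\sigma_{\mathbf e}\right).
\EE
We apply this separately to the three harmonics.

1) For the annual mean put $h^2=1-e_0^2$. In units of $10^{-18}$, the
last four averages in Table 2 have norm below $8.2$ and errors at most
$5.5$. By the Cauchy-Schwarz inequality, the right-hand side of
Eq.~(\ref{limit}) is at most the maximum over $h$ of
\[
0.3+8.2\,h+1.645\sqrt{13^2-(13^2-5.5^2)h^2}
\ \leq\ 0.3+13\sqrt{\frac{8.2^2}{13^2-5.5^2}+1.645^2}\ \simeq\ 23.5 .
\]
For $v\geq230$ km/s, the lower end of the range considered in
Ref.~\cite{cc}, the $u^2$ terms are a relative correction of order
$u^2/V^2\leq1.7\%$. Adding it, we obtain for every direction
\BE
\label{res1}
K=|P|\,v^2/c^2<2.4\cdot10^{-17}.
\EE

2) For the annual harmonic, Ref.~\cite{nagel} gives
$(\tilde\kappa_{o+}^{YZ},\tilde\kappa_{o+}^{XZ},\tilde\kappa_{o+}^{XY})
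=(-2.0\pm1.6,\ 0.2\pm1.7,\ -3.0\pm3.4)\cdot10^{-14}$. By
Eq.~(\ref{dict}) the measured $P\mathbf{V}$ has norm
$7.2\cdot10^{-14}$ and largest error $6.8\cdot10^{-14}$. Thus, for
every direction and speed,
\BE
\label{res2}
|P|\,v/c<1.9\cdot10^{-13}.
\EE

3) For the semiannual harmonic,
$\tilde\kappa_{\rm tr}=(-6.0\pm4.0)\cdot10^{-10}$ \cite{nagel} gives
an estimate of $P$ of magnitude $(11.0\pm7.4)\cdot10^{-10}$. Thus,
even for a frame in which the Sun is at rest,
\BE
\label{res3}
|P|<2.4\cdot10^{-9}.
\EE

The limit (\ref{res1}) is more than a hundred times below the value of
Ref.~\cite{cc}. For 230 km/s $\leq v\leq$ 370 km/s it implies
$|P|<4.1\cdot10^{-11}$. The theoretical value $42\cdot10^{-10}$ quoted
in Ref.~\cite{cc} is excluded by the third estimate at $4.2\sigma$,
whatever the frame. For the CMB ($v=370$ km/s, right ascension
$168^\circ$, $\gamma=-7^\circ$) one has $\mathbf{q}=PV^2\mathbf{e}$
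with $\mathbf{e}=(-0.478,\,0.205,\,-0.044,\,-0.347,\,0.779)$. A
weighted fit to Table 2 then gives
\BE
\label{cmb}
P=(1.2\pm2.9)\cdot10^{-12}.
\EE

Two checks are in order. First, $q_0$ comes from $C_0$, the
coefficient most exposed to turntable systematics. Without it,
Eq.~(\ref{limit}) gives $K\sqrt{1-p^2}<17.3\cdot10^{-18}$, which still
implies Eq.~(\ref{res1}) for $|\gamma|\leq60^\circ$.
Eqs.~(\ref{res2}) and (\ref{res3}) do not use $C_0$ at all. Second,
the SME table of Ref.~\cite{herrmann} alone implies a CMB uncertainty
of $4\cdot10^{-12}$, half that of the RMS fit in the same paper. We
cannot trace this difference. If all entries from that experiment are
doubled to allow for it, the limit (\ref{res1}) becomes
$4.6\cdot10^{-17}$ and the error in Eq.~(\ref{cmb}) becomes
$3.7\cdot10^{-12}$.

Consider next a \emph{wandering drift}, which is constant during each
day of observation but arbitrary, in size and direction, from one day
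to the next. The long-term averages may now vanish. However,
Eqs.~(\ref{norm})--(\ref{scoef}) give for each day the identity
\BE
\label{power}
K^2=\frac{C_0^2}{g_0}+\sum_{k=1,2}
\frac{C_{sk}^2+C_{ck}^2+S_{sk}^2+S_{ck}^2}{g_k},
\EE
\[
g_0=\frac{\sin^4\chi}{4},\qquad
g_1=\frac{\sin^2\chi\,(1+\cos^2\chi)}{3},\qquad
g_2=\frac{(1+\cos^2\chi)^2+4\cos^2\chi}{12}.
\]
Since noise adds to the right-hand side on average, the positive bias
now works in favour of an upper limit.

Ref.~\cite{herrmann} gives the mean $m$ and standard error $s$ of 64
daily values of each coefficient (Table 3). Reading $s$ as the sample
standard deviation divided by $\sqrt{64}$, the mean square of the
daily values is $m^2+63s^2$. Let $\mathbf{y}$ contain all $9\times64$
values, each divided by $\sqrt{64g_k}$. With $\chi=37^\circ$, as in
that paper,
\BE
\label{ynorm}
|\mathbf{y}|^2=\left(\frac{8624}{0.0328}+\frac{12603}{0.1977}
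+\frac{10812}{0.4361}\right)\cdot10^{-36}=(5.93\cdot10^{-16})^2 .
\EE

\begin{table}[t]
\caption{Means and standard errors of the 64 daily coefficients, in
units of $10^{-18}$, from the caption of Fig.~4 of
Ref.~\cite{herrmann}.}
\begin{center}
\begin{tabular}{cccccc}
\hline\hline
 & $0$ & $s1$ & $c1$ & $s2$ & $c2$\\
\hline
$C$ & $-0.2\pm11.7$ & $15.5\pm6.0$ & $-9.9\pm7.2$ & $-1.5\pm6.6$ & $4.0\pm6.6$\\
$S$ & & $-3.1\pm6.4$ & $-2.7\pm8.1$ & $-5.0\pm6.2$ & $-5.5\pm6.7$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Write $\mathbf{y}=\boldsymbol{\mu}+\boldsymbol{\xi}$, where
$\boldsymbol{\mu}$ is the signal. By Eq.~(\ref{power}),
$|\boldsymbol{\mu}|=K_{\rm rms}$, the root mean square of $K$ over the
64 days. We take the noise $\boldsymbol{\xi}$ to be Gaussian, centred
and independent of the signal. Its covariance $\Sigma$, with largest
eigenvalue $\lambda$, is unknown. We require only
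$d\equiv{\rm tr}\,\Sigma/\lambda\geq40$; independent and equally noisy
days would give $d\geq64$.

With probability at least 97.5\% one has
$\boldsymbol{\mu}\cdot\boldsymbol{\xi}\geq-1.96\,|\boldsymbol{\mu}|\sqrt\lambda$.
By Lemma 1 of Ref.~\cite{lm}, with probability at least $1-e^{-x}$ one
has
$|\boldsymbol{\xi}|^2\geq{\rm tr}\,\Sigma-2(x\,{\rm tr}\,\Sigma^2)^{1/2}$.
Taking $x=\ln40$ and using
${\rm tr}\,\Sigma^2\leq\lambda\,{\rm tr}\,\Sigma$ gives
$|\boldsymbol{\xi}|^2\geq\lambda(d-2\sqrt{xd})\geq15.7\,\lambda$. Both
statements hold together with probability at least 95\%, and then
\[
|\mathbf{y}|^2\geq|\boldsymbol{\mu}|^2-3.92\,|\boldsymbol{\mu}|\sqrt\lambda
+15.7\,\lambda\geq\Big(1-\frac{1.96^2}{15.7}\Big)|\boldsymbol{\mu}|^2
>0.755\,|\boldsymbol{\mu}|^2 .
\]
The unknown noise level has dropped out, and we obtain
\BE
\label{res4}
K_{\rm rms}<6.9\cdot10^{-16}.
\EE
If $|\gamma|=43^\circ$ and only the right ascension and speed vary,
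$C_0$ can be discarded. The last two terms of Eq.~(\ref{ynorm}) then
bound $K^2_{\rm rms}(1-p^2)$ in the same way, giving
$K_{\rm rms}<3.5\cdot10^{-16}$. Thus even a daily change of phase
cannot rescue the value $33\cdot10^{-16}$.

There remains a \emph{turbulent drift}, which varies within a day. Let
1 and 2 be orthogonal horizontal axes. An ideal crossed pair would
record $D(t)=T_{11}-T_{22}$, whose Allan deviation at averaging time
$\tau$ we call $\sigma_D(\tau)$. Crossed resonators can bound
$\sigma_D$ only down to their own noise, which in Ref.~\cite{herrmann}
is $1.5\cdot10^{-15}$ from 1 s to 200 s. Consoli and Pluchino
\cite{cp} interpret part of the noise of such experiments as a signal.
For a locally isotropic random velocity they predict an approximately
white noise, with $\sigma_D(1\,{\rm s})=(8.5\pm3.5)\cdot10^{-16}$ in
Central Europe, the range being the daily variation.

Resonator noise has been used before to limit space-time fluctuations
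\cite{schiller}. Our observation is that $\sigma_D$ can be bounded
with a single horizontal cavity, and these are much quieter than the
crossed pairs. We assume that the drift is uniform over the cavity and
independent of the instrumental noise. We also assume that its
probability law is unchanged by a quarter turn about the vertical, as
in any locally isotropic model. Compare a cavity along axis 1 with a
reference that is insensitive to this turn, such as a $J=0\to J=0$
atomic line or a vertical cavity. The fractional beat frequency is
\BE
b(t)=\tfrac12D(t)+E(t),
\EE
where $E$ contains $(T_{11}+T_{22})/2$, any isotropic shift, the
response of the reference and all instrumental noise.

A quarter turn of the entire history of the drift sends $(D,E)$ to
$(-D,E)$ and preserves their joint law. Every expectation that is
bilinear in $D$ and $E$ therefore vanishes. The Allan variance is a
non-negative quadratic form in the data, also after removal of a
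linear trend. Hence
\BE
\label{pyth}
\sigma_b^2(\tau)=\tfrac14\sigma_D^2(\tau)+\sigma_E^2(\tau),
\qquad\mbox{so that}\qquad \sigma_D(\tau)\leq2\,\sigma_b(\tau).
\EE
No spectrum or distribution has been assumed. In particular, neither a
Kennedy-Thorndike term nor a shift of the atomic line can cancel the
signal.

H\"afner et al.\ \cite{haefner} compared a horizontal 48 cm vacuum
cavity in Braunschweig with a strontium lattice clock for
$2.4\cdot10^5$ s, which is more than two sidereal days. Averaged over
the run, the Allan deviation is below $1\cdot10^{-16}$ from 10 s to
1000 s. Eq.~(\ref{pyth}) gives
\BE
\label{res5}
\sigma_D(\tau)<2\cdot10^{-16},\qquad 10\ {\rm s}\leq\tau\leq1000\ {\rm s}.
\EE

The white noise of Ref.~\cite{cp} has the daily mean
$\sigma_D(10\,{\rm s})=2.7\cdot10^{-16}$. It exceeds this limit even
if the cavity and the clock are taken to be noiseless and $E$ is set
to zero. The conflict is larger if one uses the two-way speed adopted
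there, which is proportional to $1-\epsilon w^2(1+\cos^2\vartheta)$
with $\vartheta$ the angle to the drift. The cavity is then shifted by
$-\epsilon(2w_1^2+w_2^2+w_3^2)$, while $D=-\epsilon(w_1^2-w_2^2)$. For
independent velocity components and an unshifted atomic line this
gives $\sigma_b^2\geq\frac52\sigma_D^2$. One would then have
$\sigma_b\geq4.2\cdot10^{-16}$ at 10 s, four times the observed upper
value, and an excess would persist beyond 100 s.

Eq.~(\ref{res5}) also limits the horizontal amplitude
$K_h=|P|(w_1^2+w_2^2)$. Suppose the drift is stationary and
statistically invariant under all rotations about the vertical. Since
$K_h^2=D^2+4T_{12}^2$, we have
$\langle K_h^2\rangle=2\langle D^2\rangle$. Let $W(\tau)$ be the mean
square of the $\tau$-average of $D$. The identity
$(a^2+a'^2)/2=(a+a')^2/4+(a-a')^2/4$, applied to adjacent averages,
gives the familiar relation $W(\tau)-W(2\tau)=\sigma_D^2(\tau)/2$
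\cite{percival}. Summing over $\tau=10,20,\dots,640$ s, the part of
$\langle K_h^2\rangle$ carried by these time scales obeys
\BE
2\,[\,W(10\,{\rm s})-W(1280\,{\rm s})\,]<7\,(2\cdot10^{-16})^2
\simeq(5.3\cdot10^{-16})^2 .
\EE

Some possibilities remain open. We have not bounded fluctuations
faster than 10 s, those between about 20 minutes and a day, or
sub-daily fluctuations that lack the quarter-turn symmetry. The data
of Ref.~\cite{haefner} below 10 s come from a three-cornered hat with
a third cavity of unstated orientation, so we have not used them.
Eq.~(\ref{pyth}) could be applied at those times to beat records
between a long cavity and vertical silicon cavities \cite{matei}. Our
limits also refer to the kinematical comparison of light with material
rods. If the dynamics of the SME is assumed, ion clocks and cosmic
rays give far stronger bounds on constant backgrounds \cite{sanner},
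and we do not improve on those.

In summary, the indication of Ref.~\cite{cc} fails an unbiased test on
its own data, while the question raised there can be answered without
choosing a frame. A fixed frame has $K<2.4\cdot10^{-17}$ in every
direction for $v\geq230$ km/s, and $|P|<2.4\cdot10^{-9}$ at any speed.
For the CMB frame the uncertainty on $P$ is halved. A drift that
wanders from day to day has $K_{\rm rms}<6.9\cdot10^{-16}$. A locally
isotropic turbulent drift has an Allan deviation below
$2\cdot10^{-16}$ between 10 s and 1000 s, which excludes the white
noise proposed in Ref.~\cite{cp} at its predicted level. To our
knowledge, the last two are the first limits of their kind.

\end{document}
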